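\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}
\newcommand\R{{\mathbb R}}
\newcommand\eps{\varepsilon}
\newcommand\cL{{\mathcal L}}

\begin{document}

\title[Spreading in a general shifting environment]
{Spreading with a free boundary in a shifting environment: the trichotomy without monotonicity or KPP structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $u_t=u_{xx}+f(x-ct,u)$ on $0<x<h(t)$ with a Stefan condition at $x=h(t)$. For a logistic term whose growth rate is monotone, and constant on two half-lines, Du, Wei and Zhou proved that vanishing, borderline spreading and spreading are the only possible outcomes. We prove this trichotomy for every $c>0$ and with no structural condition on $f$ in the transition zone. The environment is unfavourable far behind, and far ahead it tends, at an arbitrary rate, to a limit which may be monostable, bistable or of combustion type. In each case the solution converges to a single profile, uniformly on its whole range. The threshold between vanishing and spreading is sharp for all monotone environments, and need not be sharp otherwise. We also find the leading correction to the position of the front caused by a slowly converging environment, and show that in the logistic model the threshold can be infinite.
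\end{abstract}
\maketitle

\section{Introduction}

A population whose habitat is displaced by climate change is often modeled by a reaction-diffusion equation with a growth term $f(x-ct,u)$, where $c>0$ is the speed of the displacement; see \cite{BDNZ,LBSF}. Du, Wei and Zhou \cite{DWZ} combined such a term with the free boundary model of Du and Lin \cite{DL}, in which the edge of the range obeys a Stefan condition. With the diffusion rate scaled to $1$, the problem is
\begin{equation}\label{P}
\begin{cases}
u_t=u_{xx}+f(x-ct,u), & t>0,\ 0<x<h(t),\\
u_x(t,0)=u(t,h(t))=0, & t>0,\\
h'(t)=-\mu u_x(t,h(t)), & t>0,\\
h(0)=h_0,\quad u(0,x)=u_0(x), & 0\le x\le h_0,
\end{cases}
\end{equation}
where $\mu,h_0>0$ and
\begin{equation}\label{u0}
u_0\in C^2([0,h_0]),\quad u_0'(0)=u_0(h_0)=0>u_0'(h_0),\quad u_0>0\text{ in }[0,h_0).
\end{equation}

In \cite{DWZ}, after scaling $u$, the growth term is
\begin{equation}\label{log}
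f(\xi,u)=A(\xi)u-au^2,
\end{equation}
where $A$ is a nonpositive constant on $(-\infty,-l_0]$, increases strictly on $[-l_0,0]$, and equals $a>0$ on $[0,\infty)$. Let $c_0$ be the spreading speed in the homogeneous favourable environment. The main theorem of \cite{DWZ} says that, for $c<c_0$, a solution either vanishes, or spreads with speed $c_0$, or converges to a hump that travels with the environment. The last case, called borderline spreading, occurs for at most one member of a family of initial functions $\sigma\phi$, $\sigma>0$. For $c\ge c_0$ every solution vanishes. For the same model, Lei and Du \cite{LD} later showed that a spreading solution is described by a wave of speed $c$ at its rear and by a semi-wave at its front.

The construction of the borderline profile in \cite{DWZ} rests on the monotonicity of $f$ in $\xi$ and of $f/u$ in $u$. The first property excludes patchy habitats, and the second excludes Allee effects. We show that the trichotomy needs neither. Our assumptions, in force throughout, are as follows.

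\begin{itemize}
\item[(F1)] On each strip $\R\times[0,K]$, $f$ is Lipschitz and $f_u$ exists and is uniformly continuous. Moreover $f(\xi,0)=0$, and there is $M_0\ge1$ with $f(\xi,u)\le0$ for $u\ge M_0$.
\item[(F2)] There are $l_0>0$ and a continuous function $f_-$ such that $f(\xi,u)\le f_-(u)<0$ for $\xi\le-l_0$ and $u>0$.
\item[(F3)] The limit $f_+(u)=\lim_{\xi\to+\infty}f(\xi,u)$ exists. With $F(u)=\int_0^uf_+$, we have $F(1)>0>f_+'(1)$ and, for some $\theta\in[0,1)$,
\[
F\le0\text{ on }[0,\theta],\qquad f_+>0\text{ on }(\theta,1),\qquad f_+<0\text{ on }(1,\infty).
\]
\end{itemize}
By (F1), the convergence in (F3) holds in $C^1_{loc}([0,\infty))$. The monostable, bistable and combustion terms of \cite{DLou} are all admissible as $f_+$. For \eqref{log}, the assumptions hold whenever $A$ is bounded and Lipschitz, $A\le0$ near $-\infty$, and $A(+\infty)=a$.

Three kinds of waves appear in the results. The \emph{semi-wave} is the unique pair $(c_0,q)$ satisfying
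\begin{equation}\label{q}
q''-c_0q'+f_+(q)=0,\ q'>0\text{ on }[0,\infty),\quad q(0)=0,\quad \mu q'(0)=c_0,\quad q(\infty)=1;
\end{equation}
see Lemma \ref{phase}. The other two solve
\begin{equation}\label{ode}
V''+cV'+f(\xi,V)=0.
\end{equation}
A \emph{forced wave} is a positive solution $U$ on $\R$ with $U(-\infty)=0$ and $U(+\infty)=1$. A \emph{forced semi-wave} is a pair $(L,V)$, where $V$ is a positive solution on $(-\infty,L)$ with $V(-\infty)=V(L)=0$ and $-\mu V'(L)=c$.

\begin{theo}\label{tri}
Let $c>0$ and let $(u,h)$ solve \eqref{P}. As $t\to\infty$, exactly one of the following occurs.

\smallskip\noindent
{\bf (i) Vanishing:} $h(t)$ has a finite limit and $\max_{0\le x\le h(t)}u(t,x)\to0$.

\smallskip\noindent
{\bf (ii) Spreading:} $h(t)-ct\to+\infty$, $h'(t)\to c_0$, and for some forced wave $U$,
\[
\max_{0\le x\le h(t)}\big|u(t,x)-U(x-ct)\,q(h(t)-x)\big|\to0.
\]

\noindent
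{\bf (iii) Borderline spreading:} for some forced semi-wave $(L,V)$, we have $h(t)-ct\to L$, $h'(t)\to c$, and
\[
\max_{0\le x\le h(t)}\big|u(t,x)-V(x-h(t)+L)\big|\to0.
\]
In particular, spreading is impossible when $c>c_0$.
\end{theo}

The forced waves and forced semi-waves are not assumed to be unique, isolated or stable. Monotonicity of the environment becomes relevant when one asks how often (iii) occurs.

\begin{theo}\label{thr}
Let $0<c<c_0$ and $u_0=\sigma\phi$, where $\phi$ satisfies \eqref{u0} and $\sigma\in(0,\infty)$.
\begin{itemize}
\item[(i)] There are $0<\sigma_*\le\sigma^*\le\infty$ such that the solution vanishes for $\sigma<\sigma_*$, spreads for $\sigma>\sigma^*$, and is borderline for all other $\sigma$.
\item[(ii)] If $f$ is nondecreasing in $\xi$, then $\sigma_*=\sigma^*$.
\item[(iii)] If in addition $f/u$ is strictly decreasing in $u$, there is at most one forced semi-wave.
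\end{itemize}
\end{theo}

\begin{theo}\label{fast}
Suppose that $f(\xi,u)\le f_+(u)$ for all $\xi$ and $u$.
\begin{itemize}
\item[(i)] If $c\ge c_0$, every solution vanishes.
\item[(ii)] Suppose also that $f_+(u)\le au-bu^2$ for some $a,b>0$. Then for every $h_0>0$ there is $c_1\in(0,c_0)$ such that vanishing occurs for all $c>c_1$ and all $u_0$ satisfying \eqref{u0}.
\end{itemize}
\end{theo}

Our last result locates the front of a spreading solution. Put
\[
\omega(\xi)=\max_{0\le u\le1}|f(\xi,u)-f_+(u)|,\qquad \Lambda(X)=\int_0^X\omega(\xi)\,d\xi,
\]
\[
B(\xi)=\int_0^\infty\big[f(\xi,q(y))-f_+(q(y))\big]q'(y)e^{-c_0y}dy,\qquad
K=\frac{c_0}{\mu^2}+\int_0^\infty q'(y)^2e^{-c_0y}dy.
\]

\begin{theo}\label{pos}
Suppose that $0<c<c_0$ and spreading occurs. If $\Lambda(\infty)<\infty$, then $h(t)-c_0t$ has a finite limit. If $\Lambda(\infty)=\infty$, then
\[
h(t)=c_0t+\frac1{K(c_0-c)}\int_0^{(c_0-c)t}B(\xi)\,d\xi+o\big(\Lambda((c_0-c)t)\big).
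\]
\end{theo}

\begin{remark}
\begin{itemize}
\item[(i)] Theorems \ref{tri}--\ref{fast} contain the trichotomy, the sharp threshold and the extinction theorem of \cite{DWZ}. That paper allows the threshold to be $+\infty$ without deciding whether this happens. By Theorem \ref{fast}(ii) it does, for any given $h_0$, once $c$ is close to $c_0$.
\item[(ii)] Theorems \ref{thr}(ii) and \ref{fast}(i) fail without their extra hypotheses, even for \eqref{log} (Example \ref{ex1}). Spreading can occur at $c=c_0$ (Example \ref{ex2}).
\item[(iii)] For \eqref{log}, $\omega=|A-a|$ and $B$ is a positive multiple of $A-a$. So if $A-a$ keeps one sign near $+\infty$, then $h(t)-c_0t$ converges if and only if $A-a$ is integrable there. If $a-A(\xi)\sim k/\xi$ with $k>0$, the front has a logarithmic delay.
\item[(iv)] We do not treat higher space dimensions, nor the growth rate of $h(t)-c_0t$ for spreading solutions when $c=c_0$.
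\end{itemize}
\end{remark}

Growth terms outside the KPP class have been studied in related models. Kaneko and Matsuzawa \cite{KM} obtained a trichotomy for a homogeneous equation on $ct<x<h(t)$, with a Dirichlet condition at $x=ct$. For the Cauchy problem, Bouhours and Nadin \cite{BN} considered a bounded favourable zone, and Bouhours and Giletti \cite{BG} proved sharp thresholds in monotone environments with a monostable limit. Free boundary models in which the shift improves the habitat are studied in \cite{HHSD,DLN}.

Like \cite{DLZ,DWZ,GLZ}, we count intersections between the solution and traveling profiles. We do so for the solution of \eqref{ode} issuing from an arbitrary position of the free boundary, so no classification of the profiles is needed. The spreading case requires two further arguments. The first is a Liouville theorem for entire solutions that had positive mean speed in the past. The second excludes a slow drift along a continuum of forced waves, using the fact that the influence of the distant free boundary has a sign.

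Section 2 collects basic estimates, facts on the profiles, and the zero number tools. Theorem \ref{tri} is proved in Section 3. Section 4 contains the proof of Theorem \ref{thr} and the two examples. Sections 5 and 6 give the proofs of Theorems \ref{fast} and \ref{pos}.

\section{Preliminary results}

\subsection{Existence and basic estimates}
We use the following standard facts; the proofs in \cite{DL,DLou} apply under (F1). Problem \eqref{P} has a unique global classical solution, which depends continuously on $u_0$ and $c$ over bounded time intervals. It satisfies
\[
0<u\le M:=\max\{M_0,\|u_0\|_\infty\}\ \text{ for }0\le x<h(t),\qquad 0<h'\le C.
\]
The comparison principle holds for upper and lower solutions of the free boundary problem, also when they are compared only to the right of a curve on which they are ordered. We write
\[
g(t)=h(t)-ct,\qquad v(t,\xi)=u(t,\xi+ct),\qquad w(t,y)=u(t,h(t)-y),
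\]
and set $v=0$ for $\xi>g(t)$. By parabolic $L^p$ estimates, $w$, $w_y$ and $h'$ are bounded and uniformly H\"older continuous for $t\ge1$. Hence time translates of these functions converge locally uniformly along subsequences.

\begin{lem}\label{decay}
For every $\eps\in(0,M)$ there is $\lambda>0$ such that $v(t,\xi)\le\eps+2Me^{\lambda(\xi+l_0)}$ for all $t\ge0$ and $\xi\ge-ct$.
\end{lem}
\begin{proof}
Choose $\delta>0$ with $f_-(u)\le-\delta u$ on $[\eps,M]$, and $\lambda>0$ with $\lambda^2+c\lambda=\delta$. The function $\bar u=\eps+2Me^{-\lambda(ct-l_0)}\cosh\lambda x$ satisfies $\bar u_t-\bar u_{xx}+\delta\bar u>0$ and $\bar u_x(t,0)=0$, and it exceeds $M$ for $x\ge ct-l_0$. Wherever $u>\bar u$ we therefore have $u_t-u_{xx}+\delta u\le0$. The maximum principle gives $u\le\bar u$.
\end{proof}

\subsection{Some auxiliary elliptic problems}
For $s>0$ let $q_s(y)$, $y\ge0$, solve
\[
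q_s''-sq_s'+f_+(q_s)=0,\qquad q_s(0)=0,\quad q_s'(0)=s/\mu.
\]
The next lemma is the usual phase plane analysis (compare \cite{DLou,GLZ}), carried out under (F3).

\begin{lem}\label{phase}
There is $c_0>0$ with the following properties.
\begin{itemize}
\item[(a)] If $s<c_0$, then $q_s>0$ on a bounded interval $(0,Y_s)$, $q_s(Y_s)=0>q_s'(Y_s)$, and $m_s:=\max_{[0,Y_s]}q_s\in(\theta,1)$.
\item[(b)] If $s=c_0$, then $q_s'>0$ on $[0,\infty)$ and $q_s(\infty)=1$.
\item[(c)] If $s>c_0$, then $q_s'>0$ on the interval of existence, and $q_s$ is unbounded.
\end{itemize}
\end{lem}
\begin{proof}
The energy $\frac12q_s'^2+F(q_s)$ is positive and nondecreasing. Suppose $q_s'$ has a first zero, at height $m$. Then $F(m)>0$ and $f_+(m)\ge0$, and $f_+(m)\ne0$ by uniqueness. So $m\in(\theta,1)$. Afterwards $\frac12q_s'^2\ge F(m)-F(q_s)>0$ while $0\le q_s<m$, so $q_s$ behaves as in (a). If $q_s'$ has no zero and $q_s$ is bounded, its limit is a zero of $f_+$ at which $F>0$, so $q_s$ behaves as in (b). The remaining behaviour is that in (c), and it occurs exactly when $q_s$ reaches $1$. Behaviours (a) and (c) are open in $s$.

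As long as $q_s'>0$, write $q_s'=P_s(q_s)$. Then $P_s'=s-f_+/P_s$, so $P_s$ is strictly increasing in $s$, and
\[
\tfrac12P_s(u)^2=\frac{s^2}{2\mu^2}+s\int_0^uP_s-F(u).
\]
This identity gives (c) for large $s$. It also shows that if (b) or (c) holds for $s'$, then $P_s^2\ge(s^2-s'^2)/\mu^2$ on $[0,1)$ for $s>s'$, so that (c) holds for $s$. Finally, if $s\le1$ and (a) fails, it gives $P_s\le C$ on $[0,1)$ and then $F(1)\le Cs$, with $C$ independent of $s$. Hence (c) holds exactly on an interval $(c_0,\infty)$ with $c_0>0$, and (a) holds on $(0,c_0)$. By openness, (b) holds at $c_0$.
\end{proof}

\begin{lem}\label{tail}
Let $V$ be a bounded positive solution of \eqref{ode} on $(-\infty,\beta)$. Then $V'(\xi)>0$ for $\xi\le\min\{\beta,-l_0\}$, and $V(-\infty)=0$. In particular $L>-l_0$ for every forced semi-wave $(L,V)$.
\end{lem}
\begin{proof}
By interior estimates $V'$ is bounded, and by (F2) $(e^{c\xi}V')'>0$ for $\xi<\min\{\beta,-l_0\}$. This gives the first claim. If $V(-\infty)>0$, then $(V'+cV)'$ has a positive lower bound near $-\infty$, which is impossible for a bounded function.
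\end{proof}

For $L\in\R$, we denote by $V_L$ the solution of \eqref{ode} with $V_L(L)=0$ and $V_L'(L)=-c/\mu$, continued to the left as long as $0<V_L<M+1$.

\subsection{Zero numbers}
We recall three known facts.

\begin{lem}\label{zero}
Let $\eta$ be a classical solution of $\eta_t=\eta_{\xi\xi}+s\eta_\xi+k(t,\xi)\eta$, with $s$ constant, $k$ bounded, and $t$ in an open interval.
\begin{itemize}
\item[(a)] Suppose $\eta$ is continuous on $\alpha(t)\le\xi\le\beta(t)$, where $\alpha<\beta$ are continuous, and does not vanish at either end. Then the number of zeros of $\eta(t,\cdot)$ is finite and nonincreasing, and it drops across every time at which there is a multiple zero.
\item[(b)] If $\eta$ is defined for $\xi\le L$ and $\eta(t,L)=\eta_\xi(t,L)=0$ for all $t$, then $\eta\equiv0$.
\item[(c)] Suppose $\xi$ ranges over an open interval, and $\eta$ is a $C^1_{loc}$ limit of functions that have only simple zeros in $\xi$ at each time. Then each $\eta(t,\cdot)$ vanishes identically or has only simple zeros.
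\end{itemize}
\end{lem}
Part (a) is Angenent's theorem \cite{Ang} in the form of \cite[Lemma 2.2]{DLZ}. Part (b) follows from the version with a Dirichlet end point, since otherwise a finite zero number would drop at every instant of a time interval; see \cite[Section 3.4]{DWZ}. Part (c) is \cite[Lemma 2.6]{DM}.

We apply these facts to pairs $(v,g)$ satisfying
\begin{equation}\label{frame}
\begin{gathered}
v_t=v_{\xi\xi}+sv_\xi+\tilde f(\xi,v),\quad 0<v\le M\quad\text{for }\xi<g(t),\\
v(t,g(t))=0,\qquad g'(t)+s=-\mu v_\xi(t,g(t))>0.
\end{gathered}
\end{equation}
Here either $(s,\tilde f)=(c,f)$, or $\tilde f=f_+$ and $s>0$ is arbitrary. An \emph{arc} is a solution $V$ of $V''+sV'+\tilde f(\xi,V)=0$ on a compact interval $[\alpha,L]$, positive in the interior, with $V(L)=0$ and $-\mu V'(L)=s$, such that either $V(\alpha)=0$ (a \emph{low arc}) or $V(\alpha)>M$ (a \emph{high arc}). We call $L$ \emph{regular} if $g'(t)\ne0$ whenever $g(t)=L$. Since $g$ is $C^1$, regular values are dense by Sard's theorem. Restricting to them shortens the crossing argument of \cite{DLZ,DWZ}.

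\begin{lem}\label{cross}
Let $V$ be an arc on $[\alpha,L]$ with $L$ regular, and let \eqref{frame} hold for $\xi\ge\alpha$ and $t$ in an open interval. When $g(t)>\alpha$, let $Z(t)$ be the number of zeros of $v(t,\cdot)-V$ in $[\alpha,\min\{g(t),L\}]$.
\begin{itemize}
\item[(a)] On a time interval where $g>\alpha$, $Z$ is finite and nonincreasing, and it drops across every time at which $g=L$.
\item[(b)] Suppose $g(\tau)\le\alpha$. If $V$ is high, then $g(t)<L$ for all $t>\tau$. If $V$ is low and $g(t_1)=L$ for some $t_1>\tau$, then $g(t)>L$ and $v(t,\cdot)>V$ on $[\alpha,L]$ for all $t>t_1$.
\end{itemize}
\end{lem}
\begin{proof}
Put $\eta=v-V$ and $\beta(t)=\min\{g(t),L\}$. Then $\eta(t,\alpha)\ne0$, and $\eta(t,\beta(t))$ has the sign of $g(t)-L$. So Lemma \ref{zero}(a) applies near every time at which $g\ne L$.

Let $g(t_1)=L$. Then $\eta_\xi(t_1,L)=-g'(t_1)/\mu\ne0$. For a small $\delta>0$ and $t$ near $t_1$, the function $\eta(t,\cdot)$ is strictly monotone on $[L-\delta,\beta(t)]$, and $\eta(t,L-\delta)$ has the sign of $g'(t_1)$. This interval therefore contains one zero for $t\le t_1$ and none for $t>t_1$. Lemma \ref{zero}(a) applies on $[\alpha,L-\delta]$, and (a) follows.

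For (b), it suffices to consider the first time $t_1>\tau$ at which $g=L$. Let $\tau'$ be the last earlier time at which $g=\alpha$. If $V$ is high, then $Z=0$ just after $\tau'$, and $Z$ cannot drop at $t_1$; so $t_1$ does not exist. If $V$ is low, then $V'(\alpha)>0>v_\xi(\tau',\alpha)$, so $Z\le1$ just after $\tau'$. Hence $Z=0$ after $t_1$. Since $g'(t_1)>0$ and $g$ cannot return to $L$, the claim follows.
\end{proof}

\begin{remark}\label{neu}
The count can be extended to the boundary $x=0$ of \eqref{P}. Let $V$ be as in Lemma \ref{tail} and $\eta=v-V$. For large $t$,
\[
\eta_\xi(t,-ct)=-V'(-ct)<0.
\]
Count the zeros of $\eta(t,\cdot)$ starting from $\xi=-ct$, and add $1$ if $\eta(t,-ct)<0$. Near a time at which $\eta(t,-ct)=0$, the function $\eta$ is strictly decreasing on some $[-ct,-ct+\delta]$ and negative at its right end. This interval and the added term together then contribute exactly $1$. Consequently Lemmas \ref{zero}(a) and \ref{cross}(a) hold for the modified count, with no condition on the value $\eta(t,-ct)$.
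\end{remark}

\section{The trichotomy}

Theorem \ref{tri} is a consequence of the following statement, in which $c>0$ is arbitrary.

\begin{theo}\label{three}
The limit $\ell=\lim_{t\to\infty}[h(t)-ct]$ exists in $[-\infty,+\infty]$. Spreading occurs if $\ell=+\infty$, vanishing if $\ell=-\infty$, and borderline spreading if $\ell$ is finite.
\end{theo}

The four assertions are proved in the four subsections below.

\subsection{Properties of $h(t)$}

\begin{lem}\label{limit}
The function $g(t)=h(t)-ct$ has a limit in $[-\infty,+\infty]$.
\end{lem}
\begin{proof}
Otherwise there is a regular value $L$ strictly between $\liminf g$ and $\limsup g$, and $g=L$ at arbitrarily large times.

Suppose first that $V_L$ reaches $0$ or $M+1$ at a finite point $\alpha$. Then it is an arc. Consider only times with $-ct<\alpha$. If $g\le\alpha$ at one such time, Lemma \ref{cross}(b) allows at most one later time with $g=L$. If not, Lemma \ref{cross}(a) shows that $g\ne L$ for all large $t$. Both conclusions are false.

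Hence $0<V_L<M+1$ on $(-\infty,L)$. The modified count of Remark \ref{neu} on $[-ct,\min\{g(t),L\}]$ is then finite and nonincreasing for large $t$, and it drops infinitely often. This is impossible.
\end{proof}

\subsection{The case of spreading}
Here $\ell=+\infty$. We treat in turn the front, the middle zone and the rear. For any $t_n\to\infty$, a subsequence of $\big(u(t+t_n,x+h(t_n)),\,h(t+t_n)-h(t_n)\big)$ converges to a solution of
\begin{equation}\label{ent}
\begin{cases}
\hat u_t=\hat u_{xx}+f_+(\hat u),\quad 0\le\hat u\le M,& t\in\R,\ x<\hat h(t),\\
\hat u(t,\hat h(t))=0,\quad \hat h'(t)=-\mu\hat u_x(t,\hat h(t))\in[0,C],& t\in\R,
\end{cases}
\end{equation}
with $\hat h(0)=0$. Comparison with solutions of $z'=f_+(z)$ shows that
\begin{equation}\label{one}
z_t=z_{xx}+f_+(z)\text{ in }\R^2,\quad \theta<\inf z\le\sup z<\infty\quad\Longrightarrow\quad z\equiv1.
\end{equation}

Liang and Zhou \cite{LZ} proved that an entire solution which tends to $1$ behind its front, uniformly in time, is the semi-wave. We need this conclusion under a hypothesis on $\hat h$ alone, and we give a proof that does not rely on their theorem.

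\begin{lem}\label{liou}
Let $(\hat u,\hat h)$ solve \eqref{ent} with $\hat h(0)=0$. If $\hat h(t)\le s_0t$ for some $s_0>0$ and all $t\le0$, then $\hat h(t)=c_0t$ and $\hat u(t,x)=q(c_0t-x)$.
\end{lem}
\begin{proof}
The function $\hat u$ is nontrivial at arbitrarily negative times, so $\hat u>0$ and $\hat h'>0$ by the strong maximum principle and the Hopf lemma. For every $s>0$, the pair $\hat u(t,\xi+st)$, $g_s(t):=\hat h(t)-st$ satisfies \eqref{frame} with $\tilde f=f_+$.

\emph{Step 1.} Suppose $s\in(0,c_0)$ and $g_s(-\infty)=-\infty$. This holds for all small $s$. For each regular value $L$ of $g_s$, apply Lemma \ref{cross}(b) to the low arc $q_s(L-\xi)$, with $\tau$ arbitrarily negative. Once $g_s$ has reached $L$ it stays above $L$. Hence $g_s$ is nondecreasing, that is, $\hat h'\ge s$.

At time $t$, moreover, the solution lies above all these arcs with $L<g_s(t)$. By density,
\[
\hat u(t,x)\ge m_s>\theta\quad\text{for }x\le\hat h(t)-Y_s.
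\]
Since $\hat h'$ is bounded, compactness and \eqref{one} give
\begin{equation}\label{flat}
\hat u\to1,\quad\hat u_x\to0\quad\text{as }\hat h(t)-x\to\infty,\text{ uniformly in }t.
\end{equation}

\emph{Step 2.} Let $s\in(0,c_0)$ be arbitrary. By \eqref{flat} there is $D>0$ with $\hat u>m_s$ for $x\le\hat h(t)-D$. If $\tau<0$ and $L<g_s(\tau)-D$ is regular, then $Z(\tau)=0$ for the arc $q_s(L-\xi)$. By Lemma \ref{cross}(a), $g_s>L$ after time $\tau$. Thus $g_s(\tau)\le g_s(0)+D$ for all $\tau<0$. As such a bound holds for every $s<c_0$, we have $g_s(-\infty)=-\infty$ for every $s<c_0$. Step 1 now gives $\hat h'\ge c_0$.

\emph{Step 3.} Let $s>c_0$, and define $Y$ by $q_s(Y)=M+1$. Then $q_s(L-\xi)$ is a high arc on $[L-Y,L]$, and Lemma \ref{cross}(b) yields $g_s(0)\le g_s(\tau)+Y$ for all $\tau<0$. As such a bound holds for every $s>c_0$, we have $g_s(-\infty)=+\infty$ for every $s>c_0$.

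Fix a regular $L$. Since $q_s'>0$ on $[0,Y]$, \eqref{flat} gives $Z(t)\le1$ for very negative $t$. After the first time at which $g_s=L$, we have $Z=0$ as long as $g_s>L-Y$. If $g_s$ reaches $L-Y$, Lemma \ref{cross}(b) applies. So $g_s$ takes each regular value at most once, and is therefore nonincreasing. This proves $\hat h'\le c_0$.

Hence $\hat h(t)=c_0t$. Lemma \ref{zero}(b), applied to $\hat u(t,\xi+c_0t)-q(-\xi)$, completes the proof.
\end{proof}

\begin{lem}\label{front}
If $\ell=+\infty$, then $h'(t)\to c_0$ and $w(t,\cdot)\to q$ in $C^1_{loc}([0,\infty))$.
\end{lem}
\begin{proof}
For large $n$, let $t_n$ be the first time at which $g=n$. Any limit along $t_n$ has $\hat h(t)\le ct$ for $t\le0$. By Lemma \ref{liou}, $h'(t_n+\cdot)\to c_0$ locally uniformly.

Suppose that $h'\le c_0/2$ at arbitrarily large times, and let $\tau_n$ be the first time after $t_n$ at which $h'=c_0/2$. Then $\tau_n-t_n\to\infty$. A limit along $\tau_n$ has $\hat h'\ge c_0/2$ on $(-\infty,0]$ and $\hat h'(0)=c_0/2$, contrary to Lemma \ref{liou}. So $h'>c_0/2$ for large $t$, and Lemma \ref{liou} applies to the limits along every sequence.
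\end{proof}

\begin{lem}\label{mid}
If $\ell=+\infty$, then for every $\eps>0$ there is $R$ such that $|u(t,x)-1|\le\eps$ whenever $ct+R\le x\le h(t)-R$.
\end{lem}
\begin{proof}
Fix $m\in(\theta,1)$ with $F(m)>0$. The quotient $(F(m)-F(z))/(m-z)$ has a positive lower bound for $z\in[0,m)$. So for small $\delta>0$, the even solution of $\psi''+f_+(\psi)=\delta$ with $\psi(0)=m$ decreases to $0$ on some interval $[0,r]$. Choose $D>r$ with $q(D-r)>m$.

Let $R$ be large and $ct+R\le x\le h(t)-R$. There is $\tau\le t$ with $h(\tau)=x+D$, and $\tau$ is large because $h(\tau)\ge R$. By Lemma \ref{front}, $u(\tau,\cdot)>m$ on $[x-r,x+r]$. In the rectangle $[\tau,t]\times[x-r,x+r]$ the first argument of $f$ is at least $R-r$, so $f\ge f_+-\delta$ there for $0\le u\le1$. Thus $\psi(\cdot-x)$ is a lower solution in this rectangle, and $u(t,x)\ge m$. The lemma follows from this bound by compactness and \eqref{one}.
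\end{proof}

Let $\Omega$ be the set of limits in $C^1_{loc}(\R)$ of sequences $v(t_n,\cdot)$ with $t_n\to\infty$. It is nonempty and compact. By Lemmas \ref{decay} and \ref{mid},
\begin{equation}\label{ends}
U(-\infty)=0,\quad U(+\infty)=1,\qquad\text{uniformly for }U\in\Omega.
\end{equation}

\begin{lem}\label{quasi}
Every $U\in\Omega$ is a forced wave.
\end{lem}
\begin{proof}
We use the method of \cite{DM}. Along a suitable sequence, $v(t+t_n,\xi)$ tends to an entire solution $\hat v$ with $\hat v(0,\cdot)=U$. By \eqref{ends} and the strong maximum principle, $0<\hat v\le M$. Let $V$ solve \eqref{ode} with the same value and derivative as $U$ at $0$, and let $(\alpha,\beta)\ni0$ be the maximal interval on which $0<V<M+1$.

For large $t$, count the zeros of $v-V$ on $[\max\{\alpha,-ct\},\min\{\beta,g(t)\}]$, using Remark \ref{neu} if $\alpha=-\infty$. The function $v-V$ does not vanish at the right end, nor at the left end if $\alpha$ is finite. The count is therefore eventually constant, and all zeros are simple for large $t$. Since $U-V$ has a multiple zero, Lemma \ref{zero}(c) gives $U=V$ on $(\alpha,\beta)$. As $0<U\le M$, this interval is $\R$.
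\end{proof}

It remains to show that $\Omega$ is a single point. We linearize about a hypothetical curve of equilibria, as is customary for gradient-like systems \cite{HR}. The difficulty is that the effect of the free boundary is not known to be integrable in time when $c=c_0$. We represent this effect by a point sink and use only its sign.

\begin{lem}\label{single}
The set $\Omega$ consists of one forced wave.
\end{lem}
\begin{proof}
\emph{Step 1: a curve of forced waves.}
Fix $\delta_0,\kappa>0$ small and then $R$ large, so that, with $I=[1-\delta_0,1+\delta_0]$,
\[
f_u\le-\kappa\text{ on }[R,\infty)\times I,\qquad f(\xi,1-\delta_0)>0>f(\xi,1+\delta_0)\text{ for }\xi\ge R,
\]
and $v(t,\xi)\in I$ for $R\le\xi\le g(t)-R$. By the maximum principle on $[R,\infty)$ and uniqueness for \eqref{ode}, an element $U\in\Omega$ is determined by $\gamma=U(R)$. Hence
\[
\Omega=\{U_\gamma:\gamma_1\le\gamma\le\gamma_2\},
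\]
where $\gamma_1$ and $\gamma_2$ are the lower and upper limits of $\gamma(t):=v(t,R)$. By compactness and \eqref{ends}, $\gamma\mapsto U_\gamma$ is continuous into $L^\infty(\R)$. Suppose that $\gamma_1<\gamma_2$. Fix $\gamma_*\in(\gamma_1,\gamma_2)$ and put $U_*=U_{\gamma_*}$.

Let $\mathcal X=L^2(\R,e^{c\xi}d\xi)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. A difference quotient $\psi=(U_\gamma-U_{\gamma'})/(\gamma-\gamma')$ satisfies
\[
\psi''+c\psi'+k\psi=0,\qquad\psi(R)=1,\quad\psi(\pm\infty)=0,
\]
where $k$ is uniformly bounded and $k\le-\kappa$ on $[R,\infty)$. Thus $|\psi|\le e^{-c(\xi-R)}$ for $\xi\ge R$, and by the equation $\psi$ is uniformly bounded on compact sets. By (F2), $f_u(\xi,0)\le0$ for $\xi\le-l_0$. So (F1) and \eqref{ends} give $k\le c^2/8$ on a fixed half-line $(-\infty,-R']$. There $e^{-c\xi/4}$ is a strict upper solution, whence $|\psi|\le Ce^{-c\xi/4}$.

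These two bounds and dominated convergence show that $\gamma\mapsto U_\gamma-U_*$ is $C^1$ into $\mathcal X$. Its derivative $\varphi_\gamma$ is the unique solution of the equation linearized at $U_\gamma$ with $\varphi_\gamma(R)=1$ and $\varphi_\gamma(+\infty)=0$. Write $\varphi=\varphi_{\gamma_*}$.

\emph{Step 2: a linear estimate.}
The operator $\cL=\partial_\xi^2+c\partial_\xi+f_u(\xi,U_*)$ is self-adjoint in $\mathcal X$. It is unitarily equivalent to $\partial_\xi^2-c^2/4+f_u(\xi,U_*)$ in $L^2(\R)$, so its essential spectrum lies in $(-\infty,-c^2/4]$. Its kernel is spanned by $\varphi$. On $\varphi^\perp$, its spectrum consists of finitely many positive eigenvalues and a subset of $(-\infty,-2\nu]$, for some $\nu>0$.

Let $Q$ be the projection onto $\varphi^\perp$, and $\delta_R$ the Dirac mass at $R$. If $\eta(t)\in\varphi^\perp$ is a weak solution of $\eta_t=\cL\eta+Q(G(t)-j(t)\delta_R)$ on $[t_1,t_2]$, then
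\begin{equation}\label{dich}
\int_{t_1}^{t_2}\|\eta\|\,dt\le C\Big(\|\eta(t_1)\|+\|\eta(t_2)\|+\int_{t_1}^{t_2}\big(\|G\|+|j|\big)dt\Big),
\end{equation}
with $C$ independent of $t_1,t_2$. To see this, apply Duhamel's formula backward from $t_2$ to the finite-dimensional positive part, and forward from $t_1$ to the negative part. Since $\delta_R$ is a bounded functional on the form domain of $\cL$, the negative part of $e^{t\cL}\delta_R$ has norm at most $Ct^{-1/2}e^{-\nu t}$. All kernels are thus integrable in time, and \eqref{dich} follows.

\emph{Step 3: removing the boundaries.}
Take a large $t_0$ with $\gamma(t_0)=\gamma_*$. Let $\bar v$ be the bounded solution of $\bar v_t=\bar v_{\xi\xi}+c\bar v_\xi+f(\xi,\bar v)$ for $t>t_0$, $\xi>R$, with
\[
\bar v(t,R)=\gamma(t),\qquad\bar v(t_0,\cdot)=\max\{v(t_0,\cdot),U_*\}.
\]
These data take values in $I$, by the choice of $R$ and Lemma \ref{front}. Moreover $\bar v(t_0,\cdot)-U_*$ has compact support. The maximum principle gives
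\[
\bar v\in I,\qquad\bar v\ge v,\qquad|\bar v-U_*|\le Ce^{-c\xi}.
\]
In particular,
\[
j(t):=\bar v_\xi(t,R)-v_\xi(t,R)\ge0.
\]
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Define $\tilde v=\chi(\xi+ct)v$ for $\xi\le R$, understood as $0$ for $\xi\le-ct$, and $\tilde v=\bar v$ for $\xi\ge R$. In the weak sense,
\begin{equation}\label{sink}
\tilde v_t=\tilde v_{\xi\xi}+c\tilde v_\xi+f(\xi,\tilde v)-j(t)\delta_R+E .
\end{equation}
The error $E$ is bounded and supported in $1\le\xi+ct\le2$, so $\|E(t)\|\le Ce^{-c^2t/2}$. We claim that
\begin{equation}\label{close}
t_n\to\infty,\quad\gamma(t_n)\to\gamma\quad\Longrightarrow\quad\tilde v(t_n,\cdot)-U_\gamma\to0\text{ in }\mathcal X\cap L^\infty(\R).
\end{equation}
Indeed, every limit of $v(t_n+t,\xi)$ is stationary by Lemma \ref{quasi}, and so equals $U_\gamma$. Every limit of $\bar v(t_n+t,\xi)$ is then an entire solution on $\xi>R$ with values in $I$ and boundary value $\gamma$. It equals $U_\gamma$ because $f_u\le-\kappa$. The tails are controlled by Lemma \ref{decay} and the bound $Ce^{-c\xi}$. This proves \eqref{close}.

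\emph{Step 4: the solution cannot move up the curve.}
Set
\[
p(t)=\langle\tilde v(t)-U_*,\varphi\rangle,\qquad P(\gamma)=\langle U_\gamma-U_*,\varphi\rangle.
\]
Then $P$ is $C^1$ and $P'(\gamma_*)=\|\varphi\|^2>0$. Fix a small $\delta>0$. There are arbitrarily late intervals $[t_1,t_2]$ on which $|\gamma(t)-\gamma_*|\le\delta$, with $\gamma(t_1)=\gamma_*-\delta$ and $\gamma(t_2)=\gamma_*+\delta$. Below, $o(1)$ refers to $t_1\to\infty$, and $C$ is independent of $\delta,t_1,t_2$.

On such an interval define $\lambda(t)=P^{-1}(p(t))$, using the local inverse near $\gamma_*$, and put $\eta=\tilde v-U_{\lambda(t)}$. Then $\eta\perp\varphi$. By \eqref{close}, $\lambda(t)-\gamma(t)$, $\|\eta\|$ and $\|\eta\|_\infty$ are $o(1)$, uniformly on $[t_1,t_2]$. Given $\eps>0$, for small $\delta$ and large $t_1$ equation \eqref{sink} becomes
\[
\eta_t+\lambda'\varphi_\lambda=\cL\eta+N+E-j\delta_R,\qquad|N|\le\eps|\eta|,\quad\|\varphi_\lambda-\varphi\|\le\eps.
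\]
Pairing with $\varphi$ gives
\begin{equation}\label{proj}
p'=\lambda'\langle\varphi_\lambda,\varphi\rangle=-e^{cR}j+\langle N+E,\varphi\rangle,
\end{equation}
so $|\lambda'|\le C(j+\eps\|\eta\|+\|E\|)$. Now apply \eqref{dich} with $G=N+E-\lambda'(\varphi_\lambda-\varphi)$. For small $\eps$ we obtain
\[
\int_{t_1}^{t_2}\|\eta\|\,dt\le C\int_{t_1}^{t_2}j\,dt+o(1).
\]
Integrating \eqref{proj} and using $j\ge0$, we find, again for small $\eps$,
\[
p(t_2)-p(t_1)\le(-e^{cR}+C\eps)\int_{t_1}^{t_2}j\,dt+o(1)\le o(1).
\]
By \eqref{close}, however, the left side tends to $P(\gamma_*+\delta)-P(\gamma_*-\delta)>0$. This contradiction shows that $\gamma_1=\gamma_2$.
\end{proof}

Write $\Omega=\{U\}$. For each $R$, Lemmas \ref{decay} and \ref{single} give $u-U(x-ct)\to0$ uniformly for $x\le ct+R$. Lemma \ref{front} gives $u-q(h(t)-x)\to0$ uniformly for $x\ge h(t)-R$. On each of these regions the other factor of the product $Uq$ tends to $1$. Between them, $u$ and both factors are close to $1$ when $R$ is large, by Lemma \ref{mid}. This proves all the assertions in case (ii) of Theorem \ref{tri}.

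\subsection{The case of vanishing}
Put $H(t)=h(t)+\mu\int_0^{h(t)}u\,dx$. By \eqref{P},
\begin{equation}\label{mass}
H'(t)=\mu\int_0^{h(t)}f(x-ct,u)\,dx.
\end{equation}

\begin{lem}\label{van}
The following are equivalent: {\rm(a)} $\ell=-\infty$; {\rm(b)} $H(T)<cT-l_0$ for some $T$; {\rm(c)} vanishing occurs.
\end{lem}
\begin{proof}
By (F2), $H'\le0$ whenever $g\le-l_0$. So (a) implies that $H$ is bounded, which gives (b). Assume (b). For $t\ge T$ we have $h(t)\le H(t)\le H(T)<cT-l_0$ as long as $g\le-l_0$, and hence for all $t\ge T$. Thus $h$ is bounded, and $u\to0$ uniformly by Lemma \ref{decay}. Clearly (c) implies (a).
\end{proof}

\subsection{The case of borderline spreading}
Let $\ell$ be finite. Since $g'$ is uniformly continuous, $g'(t)\to0$. For $t_n\to\infty$, any limit $\hat v(t,\xi)$ of $w(t+t_n,\ell-\xi)$ therefore satisfies
\[
\hat v_t=\hat v_{\xi\xi}+c\hat v_\xi+f(\xi,\hat v)\ \text{ for }\xi<\ell,\qquad\hat v(t,\ell)=0,\quad-\mu\hat v_\xi(t,\ell)=c.
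\]
It is positive by the strong maximum principle. Lemma \ref{zero}(b), applied to $\hat v(t+\tau,\xi)-\hat v(t,\xi)$, shows that it is independent of $t$. So $\hat v=V_\ell$ on $(-\infty,\ell]$, and $(\ell,V_\ell)$ is a forced semi-wave by Lemma \ref{tail}. The limit does not depend on the sequence, so $w(t,\ell-\cdot)\to V_\ell$ in $C^1_{loc}((-\infty,\ell])$. Lemma \ref{decay} makes the convergence uniform on the whole range. This completes the proof of Theorems \ref{three} and \ref{tri}. \qed

\section{Parameterized initial function and sharp threshold}

\begin{lem}\label{order}
Let $f$ be nondecreasing in $\xi$. There are no forced semi-waves $(L_1,V_1)$ and $(L_2,V_2)$ with $L_1<L_2$ and $V_1\le V_2$ on $(-\infty,L_1]$.
\end{lem}
\begin{proof}
We slide $V_1$ to the right; a similar non-ordering property is used in \cite{BG}. If such waves exist, then $V_1<V_2$ on $(-\infty,L_1]$ by the strong maximum principle. For $\tau\ge0$, $V_1(\cdot-\tau)$ is a lower solution of \eqref{ode}. By Lemma \ref{tail} it lies strictly below $V_2$ on $(-\infty,-l_0]$.

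Let $\tau$ be the largest number in $[0,L_2-L_1]$ with $V_1(\cdot-\tau)\le V_2$ on $(-\infty,L_1+\tau]$. By the strong maximum principle the inequality is strict for $\xi<L_1+\tau$. If $\tau<L_2-L_1$, it is strict on the compact interval $[-l_0,L_1+\tau]$, and $\tau$ can be increased. So $\tau=L_2-L_1$. The Hopf lemma now contradicts $V_1'(L_1)=V_2'(L_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thr}]
(i) By comparison, $\ell$ is nondecreasing in $\sigma$. By Lemma \ref{van}(b), vanishing is an open condition on $\sigma$. Choose $k>0$ with $f(\xi,u)\le ku$. Then $\int u\,dx\le e^{kt}\sigma\int\phi$, and \eqref{mass} gives $H(t)\le h_0+\mu e^{kt}\sigma\int\phi$. Fixing $T$ with $cT-l_0>h_0$, we see that vanishing occurs for small $\sigma$.

As $L\to\infty$, $V_L(L-\cdot)$ tends to $q_c$ in $C^1$, and $q_c$ returns to $0$ with nonzero slope. So there is $L_0$, independent of $\sigma$, such that for every $L\ge L_0$ the function $V_L$ is a low arc with left end point $\alpha>h_0$. In particular no forced semi-wave ends at a point $L\ge L_0$. Suppose $g(t)>L_0$ at some time, and choose a regular $L\in(L_0,g(t))$. Lemma \ref{cross}(b) gives $\ell\ge L$, so $\ell=+\infty$ by Theorem \ref{three}. Thus spreading is equivalent to $\sup g>L_0$, which is also an open condition on $\sigma$. This proves (i).

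(ii) Suppose that $\sigma_1<\sigma_2$ give borderline solutions $(v_i,g_i)$ with limits $(L_i,V_i)$. Then $g_1<g_2$ and $v_1<v_2$ for $t>0$, $\xi\le g_1(t)$. In particular $V_1\le V_2$. We show that $L_1<L_2$ by the translation argument of \cite[Section 4]{DWZ}.

Put $\xi_0=-l_0-1$. By Lemma \ref{tail} and the $C^1_{loc}$ convergence, there is $t_0$ such that $g_1>-l_0$ and $v_2(t,\cdot)$ is increasing on $[\xi_0,\xi_0+1]$ for $t\ge t_0$. For small $\tau\in(0,1)$, the lower solution $(v_1(t,\xi-\tau),\,g_1+\tau)$ lies below $(v_2,g_2)$ at time $t_0$, on $\xi\ge\xi_0+\tau$. On the line $\xi=\xi_0+\tau$ they are ordered because
\[
v_1(t,\xi_0)\le v_2(t,\xi_0)\le v_2(t,\xi_0+\tau).
\]
Hence $g_1+\tau\le g_2$ for $t\ge t_0$. So $L_1<L_2$, contrary to Lemma \ref{order}.

(iii) Let $(L_1,V_1)$ and $(L_2,V_2)$ be distinct forced semi-waves. By uniqueness for \eqref{ode} we may assume $L_1<L_2$. On a component $(\xi_1,\xi_2)$ of $\{V_1>V_2\}$, the function $W=e^{c\xi}(V_1'V_2-V_1V_2')$ satisfies
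\begin{equation}\label{wr}
W'\ge e^{c\xi}V_1V_2\Big(\frac{f(\xi,V_2)}{V_2}-\frac{f(\xi,V_1)}{V_1}\Big)>0,\qquad W(\xi_1)\ge0\ge W(\xi_2),
\end{equation}
where $W(-\infty)=0$. This is impossible, so $V_1\le V_2$, contrary to Lemma \ref{order}.
\end{proof}

In both of the following examples $f=A(\xi)u-u^2$.

\begin{example}\label{ex1}
For every $c>0$ and $S>1$, borderline spreading can occur for all $\sigma\in[1,S]$. Put $V^0(\xi)=(c/\mu)e^{c(\pi-\xi)/2}\sin\xi$ and
\[
A=\begin{cases}0&\text{on }(-\infty,-1]\cup[5,5+D],\\ 1+c^2/4+V^0&\text{on }[0,\pi],\\ 1&\text{on }[6+D,\infty),\end{cases}
\]
with linear interpolation elsewhere. Then $V^0$ is a low arc on $[0,\pi]$. Take $h_0=4$ and $\phi\ge V^0$ on $[0,\pi]$. By comparison, $g\ge\pi$ when $\sigma\ge1$.

For $\sigma\le S$ we may use the bound $M=\max\{\max A,S\|\phi\|_\infty\}$, which is independent of $D$. Take $D=1+\mu(M+1)/c$. For $L\in(4+D,5+D)$ we have $V_L'\le-c/\mu$ as long as $\xi\ge5$, so $V_L$ is a high arc with $\alpha>5$. By Lemma \ref{cross}(b), $g<5+D$. Hence $\ell$ is finite for $1\le\sigma\le S$.
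\end{example}

\begin{example}\label{ex2}
Spreading can occur when $c=c_0$. Let $c=c_0(\mu)$ be the semi-wave speed of $u-u^2$, which increases with $\mu$ \cite{BDK}. By scaling, the speed for $au-u^2$ is $\sqrt a\,c_0(a\mu)$, and this exceeds $c$ if $a>1$. So $(1+1/n)u-u^2$ has a low arc of speed $c$, of some length $Y^n$. Choose $L_n\uparrow\infty$ with $L_n>Y^n$, and an admissible $A$ with $A(+\infty)=1$ and $A\ge1+1/n$ on $[0,L_{n+1}]$ for all $n\ge1$.

For each $L\ge L_1$, a translate of one of these arcs is a lower solution of \eqref{ode} that ends at $L$ with slope $-c/\mu$. By the argument in \eqref{wr}, it would lie below any forced semi-wave ending at $L$, which contradicts the Hopf lemma. So no forced semi-wave has $L\ge L_1$. If $h_0>L_1$ and $u_0$ lies above the arc ending at $L_1$, then $\ell\ge L_1$, and therefore $\ell=+\infty$.
\end{example}

\section{Proof of Theorem \ref{fast}}

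\begin{proof}[Proof of part {\rm(i)}]
We first exclude spreading, using an upper solution of Fife--McLeod type as in \cite{DMZ}. Choose $\rho_0\in(0,1)$ and $\delta>0$ with $f_+'\le-\delta$ on $[1-\rho_0,1+\rho_0]$. Since $f\le f_+$, there is $T$ with $u(T,\cdot)\le1+\rho_0/2$. For $t\ge T$ put
\[
\rho=\rho_0e^{-\delta(t-T)},\qquad\bar h'=c_0+k\rho,\qquad\bar u=(1+\rho)\,q(\bar h(t)-x).
\]
Then
\[
\bar u_t-\bar u_{xx}-f_+(\bar u)=(1+\rho)k\rho q'-\delta\rho q+(1+\rho)f_+(q)-f_+((1+\rho)q).
\]
Where $q\ge1-\rho_0$, this is nonnegative by the choice of $\delta$. Elsewhere $q'$ has a positive lower bound and the last three terms sum to $O(\rho)$, so it is nonnegative for large $k$. If $k\ge c_0$, then also $-\mu\bar u_x(t,\bar h)=(1+\rho)c_0\le\bar h'$, and $\bar u_x(t,0)\le0$. Taking $\bar h(T)$ large, we obtain $h\le\bar h\le c_0t+C$. So $\ell<+\infty$.

Suppose next that $(L,V)$ is a forced semi-wave. Then $V''+cV'+f_+(V)\ge0$, so $\max V<1$ by the strong maximum principle. Since $c\ge c_0$, each $q(L'-\xi)$ satisfies the opposite differential inequality. For large $L'$ it lies above $V$ on $(-\infty,L]$. Decrease $L'$ to $L$. Contact cannot occur at $-\infty$, nor at an interior point, so $q(L-\xi)>V(\xi)$ for $\xi<L$. The Hopf lemma gives $c_0>c$, a contradiction. By Theorem \ref{tri}, only vanishing remains.
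\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
The function $u$ is a lower solution of $z_t=z_{xx}+az-bz^2$. Compare it with a spatially constant solution, and with a stationary upper solution of Keller--Osserman type. This gives
\[
u(1,x)\le M_1:=\frac a{b(1-e^{-a})},\qquad u(t,x)\le\frac ab+\frac6{b(x-h_0)^2}\ \text{ for }x>h_0.
\]
Fix $s>c_0$ and $Y$ with $q_s(Y)>(a+6)/b$. By the second bound, $q_s(st+h_0+1+Y-x)$ is an upper solution of the free boundary problem to the right of the line $x=st+h_0+1$. Hence $h(1)\le h_1:=s+h_0+1+Y$. Neither $M_1$ nor $h_1$ depends on $c$ or $u_0$.

Fix a function satisfying \eqref{u0} on $[0,h_1+1]$ that is at least $M_1$ on $[0,h_1]$. Let $(u^c,h^c)$ be the solution that starts from it at time $1$. For each $c$, it dominates all solutions of \eqref{P} with initial range $[0,h_0]$. By part (i) it vanishes when $c=c_0$, so it then satisfies Lemma \ref{van}(b) at some time $T$. This strict inequality persists for $c$ near $c_0$. Together with (i), this proves (ii).
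\end{proof}

\section{Proof of Theorem \ref{pos}}

In this section $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2((0,\infty),e^{-c_0y}dy)$, and $\|z\|_1^2=\|z\|^2+\|z_y\|^2$. Note that $|z(y)|e^{-c_0y/2}\le C\|z\|_1$.

\begin{lem}\label{coer}
There is $\nu_0>0$ such that $\mathcal Q(z):=\|z_y\|^2-\langle f_+'(q)z,z\rangle\ge\nu_0\|z\|_1^2$ whenever $\|z\|_1<\infty$ and $z(0)=0$.
\end{lem}
\begin{proof}
The function $q'$ is a positive solution of $z''-c_0z'+f_+'(q)z=0$. Hence $\mathcal Q(z)=\|q'(z/q')_y\|^2\ge0$ for compactly supported $z$ with $z(0)=0$. The essential spectrum of the associated Dirichlet operator begins at $c_0^2/4-f_+'(1)>0$. An eigenfunction for the eigenvalue $0$ would be proportional to $q'$, since both are square integrable at infinity. This is excluded by $q'(0)\ne0$. So the bottom of the spectrum is positive, and the lemma follows because $f_+'(q)$ is bounded.
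\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Let $t$ be large, let $\chi$ be the cutoff used in Lemma \ref{single}, and put
\[
\beta=h'-c_0,\qquad z=\chi(h(t)-y)\,(w-q),\qquad r=f(g(t)-y,q)-f_+(q),
\]
with $z=0$ for $y\ge h(t)$. By Theorem \ref{tri}, $\beta\to0$, $g'\to c_0-c>0$, and $z\to0$ uniformly for $y\le g/2$. Since $w_t=w_{yy}-h'w_y+f(g-y,w)$, we have
\begin{equation}\label{zeq}
\begin{gathered}
z_t=z_{yy}-c_0z_y+f_+'(q)z-\beta(q'+z_y)+r+N,\\
z(t,0)=0,\qquad z_y(t,0)=\beta/\mu,\qquad|N|\le o(1)|z|+C\mathbf 1_{\{y\ge g/2\}}.
\end{gathered}
\end{equation}
For $\nu\in(0,c_0/4]$, to be fixed below, define
\[
\rho(t)=e^{-\nu g(t)}+\int_0^{g(t)}\omega(\xi)e^{-\nu(g(t)-\xi)}d\xi .
\]
Then $\rho\to0$ and $\rho'=g'\omega(g)-\nu g'\rho$. Hence, for $t\ge T$ with $T$ large,
\begin{equation}\label{rho}
\rho'\ge-\nu c_0\rho,\qquad\int_T^t\rho\le C\big(1+\Lambda(g(t))\big).
\end{equation}
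Since $|r|\le\omega(g-y)$ and $\omega$ is bounded, we also have
\begin{equation}\label{force}
\int_0^\infty\big(|r|+\mathbf 1_{\{y\ge g/2\}}\big)e^{-c_0y/2}dy\le C\rho.
\end{equation}

Let $p=\langle z,q'\rangle$. Pair \eqref{zeq} with $q'$ and integrate by parts. The boundary term is $-z_y(t,0)q'(0)=-\beta c_0/\mu^2$, and $\langle z_y,q'\rangle=\langle z,f_+(q)\rangle$. Therefore
\begin{equation}\label{peq}
p'=-K\beta+\langle r,q'\rangle+o(\|z\|)+o(\rho).
\end{equation}
Pairing \eqref{zeq} with $z$ gives
\[
\tfrac12(\|z\|^2)'=-\mathcal Q(z)-\beta p-\tfrac12c_0\beta\|z\|^2+\langle r+N,z\rangle.
\]
Set $\mathcal E=\|z\|^2-p^2/K$. As $K>\|q'\|^2$, $\mathcal E$ is comparable to $\|z\|^2$. The terms $\beta p$ cancel in $\mathcal E'$, and \eqref{force} and Lemma \ref{coer} yield
\[
\mathcal E'\le-2\nu_0\|z\|_1^2+o(\|z\|^2)+C\rho\|z\|_1\le-\nu_0\mathcal E+C\rho^2 .
\]
Fix $\nu$ with $2\nu c_0<\nu_0$. By \eqref{rho}, $(\mathcal E/\rho^2)'\le-(\nu_0-2\nu c_0)\mathcal E/\rho^2+C$. So $\|z\|\le C\rho$, and \eqref{peq} becomes
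\begin{equation}\label{beta}
K\beta=-p'+\langle r,q'\rangle+o(\rho),\qquad p\to0,\qquad|\langle r,q'\rangle|\le C\rho.
\end{equation}
If $\Lambda(\infty)<\infty$, then $\rho$ is integrable, and $h(t)-c_0t$ converges.

Suppose that $\Lambda(\infty)=\infty$. By Fubini's theorem and the boundedness of $\omega$,
\begin{align*}
\int_T^t\langle r,q'\rangle g'\,d\tau
&=\int_0^\infty q'(y)e^{-c_0y}\int_{g(T)-y}^{g(t)-y}\big[f(\xi,q(y))-f_+(q(y))\big]d\xi\,dy\\
&=\int_0^{g(t)}B(\xi)\,d\xi+O(1).
\end{align*}
Integrate \eqref{beta}, using this identity, \eqref{rho} and $g'\to c_0-c$. We obtain
\[
h(t)-c_0t=\frac1{K(c_0-c)}\int_0^{g(t)}B(\xi)\,d\xi+o\big(\Lambda(g(t))\big).
\]
Finally put $X=(c_0-c)t$. The left side equals $g-X$, and $|B|\le C\omega$, so $|g-X|\le C\Lambda(g)$. Since $\omega(+\infty)=0$, it follows that $\int_X^g\omega=o(\Lambda(g))$. We may therefore replace $g(t)$ by $X$ in both terms on the right, which proves the theorem.
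\end{proof}

\end{document}
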